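\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\til}{\widetilde}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathcal L}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\Fst}{\textsc{Fst}}
\newcommand{\Lst}{\textsc{Lst}}

\begin{document}

\title{The Zero Defect Conjecture for marked\\ and for injective morphisms}
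\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Labb\'e, Pelantov\'a and Starosta proved the Zero Defect Conjecture for primitive marked morphisms under an additional hypothesis. We remove this hypothesis, and we require the morphism to be marked on one side only. For such a morphism, either the fixed point has palindromic defect zero or the defect of its factors grows linearly with their length. We also show that injectivity cannot replace the marking: over three letters, the conjecture fails for an automorphism of the free group and for an injective uniform morphism.
\end{abstract}

\section{Introduction}

A palindrome is a word equal to its mirror image. Droubay, Justin and Pirillo \cite{DJP} noticed that a word $z$ has at most $|z|+1$ distinct palindromic factors, the empty word included. The number of missing palindromes,
\[
D(z)=|z|+1-\#\{\text{palindromic factors of }z\},
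\]
is called the \emph{palindromic defect} of $z$ \cite{BHNR}. For example, $D(abcba)=0$ and $D(abca)=1$. The defect $D(\bu)$ of an infinite word $\bu$ is the supremum of the defects of its factors.

The best known fixed points of primitive morphisms have one of the two extreme values: the defect is $0$ for the Fibonacci word and $+\infty$ for the Thue--Morse word. Blondin Mass\'e, Brlek, Garon and Labb\'e \cite{BBGL} proposed that this is a general rule.

\begin{conjecture*}[Zero Defect Conjecture]
An aperiodic fixed point of a primitive morphism has defect $0$ or $+\infty$.
\end{conjecture*}

Bucci and Vaslet \cite{BV} refuted the conjecture with the morphism $a\mapsto aabcacba$, $b\mapsto aa$, $c\mapsto a$, which is not injective. It is therefore natural to ask for which morphisms it does hold.

Call a morphism \emph{left-marked} if, for one of its conjugates, the images of the letters begin with pairwise distinct letters. Define \emph{right-marked} in the same way with last letters. A morphism with both properties is \emph{marked}. Labb\'e, Pelantov\'a and Starosta \cite{LPS} proved the conjecture on two letters. On larger alphabets they proved it for a marked morphism $\varphi$, provided that $\varphi$ has a conjugate other than itself or that all complete return words to letters are palindromes. Whether this proviso is needed is listed as an open question in \cite{PS}. Our main result shows that it is not, and that one half of the marking is enough.

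\begin{theorem}\label{th:main}
Let $\bu$ be a fixed point of a primitive morphism which is left-marked or right-marked. Then either $D(\bu)=0$, or there is $\gamma>0$ such that
\[
D(z)\geq \gamma|z|\quad\text{for every sufficiently long factor $z$ of $\bu$.}
\]
In particular, if $D(\bu)$ is finite, then $D(\bu)=0$.
\end{theorem}

The order of growth is the largest possible, since $D(z)\le |z|$.

Left-marked morphisms are injective, so one may hope that the conjecture holds for all injective morphisms, or at least for prefix codes or for automorphisms of the free group. All three statements are false, already on three letters.

\begin{theorem}\label{th:counter}
Each of the following primitive morphisms has an aperiodic fixed point of defect exactly $1$.
\begin{enumerate}[\rm(i)]
\item The morphism
\[
a\mapsto baa,\qquad b\mapsto baababbaacaabbabaa,\qquad c\mapsto ba.
\]
It is an automorphism of the free group, and its fixed point is not a morphic image of a binary word.
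\item The injective uniform morphism
\[
a\mapsto PaPaPa,\qquad b\mapsto PaPbPa,\qquad c\mapsto PbPaPb,\qquad\text{where }P=bcacb.
\]
\end{enumerate}
\end{theorem}

The Bucci--Vaslet word is a morphic image of a binary word, and the last section of \cite{LPS} asks for a counterexample of another kind. Part (i) provides one.

The proof of Theorem~\ref{th:main} has three ingredients:
\begin{enumerate}
\item a description of left-marked morphisms whose language is closed under reversal (Proposition~\ref{pr:structure}), which extends the description of marked ones by Labb\'e and Pelantov\'a \cite{LP};
\item the idea, taken from \cite{LPS}, that a positive defect produces a cycle in an extension graph and that the morphism reproduces this cycle;
\item the observation that a cycle whose letters can be prolonged to long words contributes to the defect at many different lengths (Lemma~\ref{le:arms}).
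\end{enumerate}
The third point is what removes the proviso. The argument of \cite{LPS} needs the factor carrying the cycle to grow under iteration, and this fails when the factor is the empty word and the morphism has no other conjugate.

Section~\ref{se:prelim} fixes notation and states the results we quote. Left-marked morphisms are described in Section~\ref{se:marked}, and the graphs are studied in Section~\ref{se:graphs}. Theorems~\ref{th:main} and~\ref{th:counter} are proved in Sections~\ref{se:proof} and~\ref{se:counter}. Section~\ref{se:comments} contains comments.

\section{Preliminaries}\label{se:prelim}

\subsection{Language of an infinite word}

Let $\A$ be a finite alphabet with at least two letters. We write $\varepsilon$ for the empty word and $\til z$ for the reversal of a finite word $z$. The set of factors of an infinite word $\bu$ is its \emph{language} $\L=\L(\bu)$, and $\C(n)$ is the number of factors of length $n$. For $q\in\L$ put
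\[
E^-(q)=\{a: aq\in\L\},\quad E^+(q)=\{b: qb\in\L\},\quad E(q)=\{(a,b): aqb\in\L\}.
\]
The factor $q$ is \emph{left special} if $\#E^-(q)\ge2$, \emph{right special} if $\#E^+(q)\ge 2$, and \emph{bispecial} if it is both.

The language is \emph{closed under reversal} if $\til q\in\L$ for all $q\in\L$. In this case $\bu$ is recurrent, so every factor extends on both sides. If $\bu$ is uniformly recurrent and contains infinitely many palindromes, then $\L$ is closed under reversal, because every factor lies inside a palindromic one.

\subsection{Morphisms}

All morphisms are non-erasing. A morphism $\varphi:\A^*\to\A^*$ is \emph{primitive} if there is $k$ such that every $\varphi^k(a)$ contains every letter. We denote by $\Fst(\varphi)$ the map sending $a$ to the first letter of $\varphi(a)$. Two morphisms are \emph{conjugate} if they can be named $\varphi$ and $\varphi'$ so that $\varphi(a)v=v\varphi'(a)$ for some word $v$ and all letters $a$. Thus $\varphi$ is left-marked if $\Fst(\varphi')$ is injective for a conjugate $\varphi'$, possibly $\varphi$ itself. The \emph{mirror morphism} $\til\varphi$ is given by $a\mapsto\til{\varphi(a)}$.

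The language $\L$ of a primitive morphism $\varphi$ consists of the factors of the words $\varphi^k(a)$. It is the language of every fixed point, and it does not change when $\varphi$ is replaced by a power or by a conjugate. The language of $\til\varphi$ consists of the reversals of the words of $\L$.

Let $X\subset\A^\Z$ be the set of two-sided words with all factors in $\L$, and let $S$ be the shift, $(S\bx)_i=x_{i+1}$. We call $\cdots x_{-2}x_{-1}$ the \emph{past} of $\bx$ and $x_0x_1\cdots$ its \emph{future}. The morphism acts continuously on $X$, with the convention that $\varphi(x_0)$ starts at index $0$ in $\varphi(\bx)$. We use three classical facts about a primitive morphism $\varphi$.

\begin{enumerate}[(F1)]
\item Every $S$-orbit is dense in $X$. There are $\lambda>1$ and $C\ge1$ such that $C^{-1}\lambda^k\le|\varphi^k(a)|\le C\lambda^k$ for all $k\geq0$ and all $a\in\A$ \cite{Qu}.
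\item There is an integer $K$ such that, for all $n\ge1$, every word of $\L$ of length at least $Kn$ contains every word of $\L$ of length $n$ \cite{DHS}. In particular $\C(n)\le Kn$.
\item If $X$ is infinite, each $\by\in X$ can be written in exactly one way as $S^i\varphi(\bx)$ with $\bx\in X$ and $0\le i<|\varphi(x_0)|$. This is Moss\'e's recognizability theorem \cite{Mo}, in the form given in \cite{BSTY}.
\end{enumerate}

By (F1), either $X$ is a single periodic orbit, or $X$ is infinite and contains no periodic word.

\section{Left-marked morphisms}\label{se:marked}

We first compare a morphism with its mirror, without any assumption of marking. The proof uses asymptotic orbits, a familiar source of rigidity for substitutions; see \cite{BD,DDMP}.

\begin{lemma}\label{le:shift}
Let $\varphi$ be primitive, with $X$ infinite and $\L$ closed under reversal. There are $k\ge1$ and $j\in\Z$ such that
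\[
\til\varphi^{\,k}(\bx)=S^{-j}\varphi^k(\bx)\quad\text{for all }\bx\in X.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the set of $\bx\in X$ for which some $\by\in X$ has the same past as $\bx$ and satisfies $y_0\ne x_0$. Since $X$ is infinite, there are right special factors of every length, and $Y\neq\emptyset$ by compactness.

We check that $Y$ is finite. By (F2), $\C(n+1)-\C(n)\le K$ for infinitely many $n$, and for such $n$ there are at most $K$ right special factors of length $n$. Hence the elements of $Y$ have at most $K$ different pasts. Suppose that one past $\bf r$ has infinitely many futures in $X$. Then these futures branch infinitely often, so ${\bf r}p$ is the past of an element of $Y$ for words $p$ of infinitely many lengths. Thus ${\bf r}p={\bf r}p'$ for some $p,p'$ with $|p|\neq|p'|$. This makes $\bf r$ periodic, which is impossible.

The morphism $\varphi$ sends each orbit into an orbit, and by (F3) it sends distinct orbits into distinct orbits. If $\bx\in Y$ and $\by$ is as above, then $\varphi(\bx)$ and $\varphi(\by)$ have the same past, and they are distinct by (F3). So the orbit of $\varphi(\bx)$ meets $Y$. It follows that $\varphi$ permutes the finitely many orbits meeting $Y$. The same holds for $\til\varphi$, which is primitive with the same set $X$.

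Choose $k$ such that the $k$-th powers of both permutations are trivial, and take $\bx\in Y$. Then $\til\varphi^{\,k}(\bx)=S^{-j}\varphi^k(\bx)$ for some $j$. Since $|\til\varphi^{\,k}(a)|=|\varphi^k(a)|$ for every letter $a$, this equality holds with the same $j$ on the whole orbit of $\bx$. By density and continuity it holds on $X$.
\end{proof}

For marked morphisms, \cite{LP} and \cite{LPS} use a map $q\mapsto w\varphi(q)$ with a fixed palindrome $w$. The next statement supplies a substitute, in which $w$ depends on the first letter of $q$.

\begin{proposition}\label{pr:structure}
Let $\varphi$ be primitive, with $\Fst(\varphi)={\rm Id}$, $X$ infinite and $\L$ closed under reversal. After $\varphi$ is replaced by a suitable power, there are words $w_a$, $a\in\A$, of a common length $j\geq 0$, with the following properties.
\begin{enumerate}[\rm(I)]
\item If $ab\in\L$ with $a,b\in\A$, then $w_b=\til{w_a}$.
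\item If $\til p\,q\,r\in\L$, where $p$ and $r$ are nonempty, and $b$ is the first letter of $qr$, then
\[
\til{\varphi(p)}\;w_b\,\varphi(q)\,\varphi(r)\in\L .
\]
\item For a nonempty $q\in\L$ with first letter $b$, the word $\Phi(q)=w_b\varphi(q)$ is a palindrome if and only if $q$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\til\varphi$. By Lemma~\ref{le:shift} we may assume that
\begin{equation}\label{eq:shift}
\psi(\bx)_i=\varphi(\bx)_{i-j}\qquad\text{for all }\bx\in X,\ i\in\Z.
\end{equation}
In particular $x_0=\varphi(\bx)_0=\psi(\bx)_j$. If $j$ were negative, the past of $\bx$ would determine $x_0$ for every $\bx\in X$. This is false, since the set $Y$ above is nonempty. Hence $j\ge0$, and we may define
\[
w(\bx)=\psi(\bx)_0\cdots\psi(\bx)_{j-1}=\varphi(\bx)_{-j}\cdots\varphi(\bx)_{-1}.
\]

We claim that $w(\bx)$ depends only on $x_0$. Fix $m$ with $|\varphi^m(a)|\ge j$ for all letters $a$, and let $w_a$ be the prefix of length $j$ of $\psi(\varphi^m(a))$. The first expression for $w$ gives $w(\varphi^m(\bx))=w_{x_0}$. The second one shows that this word is also a suffix of $\varphi^{m+1}(x_{-1})$. Consequently
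\begin{equation}\label{eq:followers}
ab,\ ab'\in\L\quad\Longrightarrow\quad w_b=w_{b'}\qquad(a,b,b'\in\A).
\end{equation}
We show by induction on $i\le j$ that, for all $\bx\in X$, the words $w(\bx)$ and $w_{x_0}$ have the same prefix of length $i$. This is trivial for $i=0$. Assume it for some $i<j$, take $\bx\in X$, and put $\by=\varphi^m(\bx)$. As $\Fst(\varphi)={\rm Id}$, we have $y_0=x_0$, and so $w_{x_1}=w_{y_1}$ by \eqref{eq:followers}. The induction hypothesis, applied to $S\bx$ and $S\by$, shows that the futures of $\psi(S\bx)$ and $\psi(S\by)$ agree on their first $i$ letters. Prefixing both with the nonempty word $\psi(x_0)$, we see that the futures of $\psi(\bx)$ and $\psi(\by)$ agree on their first $i+1$ letters. Since $w(\by)=w_{x_0}$, the induction is complete. Thus $w(\bx)=w_{x_0}$ on $X$.

(I) Take $\bx\in X$ with $x_{-1}x_0=ab$, and define $\bx'\in X$ by $x'_i=x_{-1-i}$. Then $\psi(\bx')_i=\varphi(\bx)_{-1-i}$. Hence $w(\bx')=w_a$ is the reversal of $w(\bx)=w_b$.

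(II) Take $\bx\in X$ whose past ends with $\til p$ and whose future begins with $qr$. The future of $\varphi(\bx)$ begins with $\varphi(q)\varphi(r)$. By \eqref{eq:shift}, the past of $\varphi(\bx)$ is the past of $\psi(\bx)$ followed by $w_b$. The past of $\psi(\bx)$ ends with $\psi(\til p)=\til{\varphi(p)}$.

(III) Let $q=x_0\cdots x_{n-1}$ with $\bx\in X$. By \eqref{eq:shift} and (I),
\[
\Phi(q)=w_{x_0}\varphi(q)=\psi(q)\,w_{x_n}=\psi(q)\,\til{w_{x_{n-1}}}=\til{\Phi(\til q)}.
\]
So $\Phi(q)$ is a palindrome exactly when $\Phi(q)=\Phi(\til q)$. Deleting the first $j$ letters, we see that this equality implies $\varphi(q)=\varphi(\til q)$. The latter implies $q=\til q$, because $\Fst(\varphi)$ is injective. The converse is clear.
\end{proof}

\begin{example}\label{ex:labbe}
Labb\'e's morphism $a\mapsto aca$, $b\mapsto cab$, $c\mapsto b$ \cite{La} is left-marked but not right-marked. Its square is $a\mapsto acabaca$, $b\mapsto bacacab$, $c\mapsto cab$. For this square one finds $w_b=w_c=bacacabacabaca$ and $w_a=\til{w_b}$. So the words $w_a$ need not be palindromes.
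\end{example}

\section{Extension graphs and Rauzy graphs}\label{se:graphs}

We use two families of graphs. The first consists of Rauzy graphs taken modulo reversal, in the spirit of \cite{BMP,BDGZ}.

\begin{definition}
Write $[v]=\{v,\til v\}$. Let $z$ be a finite or infinite word and let $0\le n\le|z|$. The vertices of the multigraph $H_n(z)$ are the classes $[v]$ of the factors of $z$ of length $n$. Its edges are the classes $[e]$ of the non-palindromic factors of $z$ of length $n+1$. The edge $[e]$ joins the classes of the prefix and of the suffix of $e$ of length $n$. We put
\[
\beta_n(z)=\#\text{edges}-\#\text{vertices}+1.
\]
\end{definition}

The prefix and the suffix of length $n$ of a palindrome of length $n+1$ are in the same class. Reading $z$ from left to right therefore shows that $H_n(z)$ is connected. Hence $\beta_n(z)\ge0$, with equality if and only if $H_n(z)$ is a tree. Note that $\beta_0(z)=0$.

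The next lemma is a form of the Brlek--Reutenauer formula \cite{BR,BPS13}. We include the short proof.

\begin{lemma}\label{le:sum}
For every finite or infinite word $z$ we have $D(z)=\sum_n\beta_n(z)$.
\end{lemma}

\begin{proof}
Let $\pi_n$ be the number of palindromic factors of length $n$, and let $\nu_n$ be the number of classes of non-palindromic ones. Then
\begin{equation}\label{eq:beta}
\beta_n=\nu_{n+1}-\nu_n-\pi_n+1.
\end{equation}
For finite $z$, sum over $0\le n\le|z|$ and use $\nu_0=\nu_{|z|+1}=0$. For infinite $z$ and a factor $z'$, the graph $H_n(z')$ is a connected subgraph of $H_n(z)$, so $\beta_n(z')\le\beta_n(z)$. Equality holds when $z'$ is a long enough prefix. The formula follows by taking the supremum over $z'$.
\end{proof}

The second family consists of the extension graphs used in \cite{LPS}.

\begin{definition}
Let $\L=\L(\bu)$ be closed under reversal and let $q\in\L$.
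\begin{itemize}
\item If $q\neq\til q$, then $G(q)$ is the bipartite graph on the disjoint union of $E^-(q)$ and $E^+(q)$, with one edge for each $(a,b)\in E(q)$.
\item If $q=\til q$, then $G(q)$ is the simple graph on $E^-(q)=E^+(q)$, with an edge $\{a,b\}$ whenever $(a,b)\in E(q)$ and $a\ne b$.
\end{itemize}
In both cases we say that the pair $(a,b)$ \emph{represents} the edge. We let $\chi(q)$ be the number of edges of $G(q)$, minus the number of its vertices, plus one.
\end{definition}

These graphs are called $\Gamma(q)$ and $\Theta(q)$, respectively, in \cite{LPS}. The graphs $G(q)$ and $G(\til q)$ are isomorphic. If $G(q)$ has no cycle, then $\chi(q)\le0$. If $q$ is not bispecial, then $G(q)$ is a tree. The following identity restates the usual count of bilateral extensions; compare \cite[Section~5]{LPS} and \cite[Section~2]{KK}.

\begin{lemma}\label{le:increment}
If $\L(\bu)$ is closed under reversal, then
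\[
\beta_{n+1}(\bu)-\beta_n(\bu)=\sum_{[q]\,:\ |q|=n}\chi(q).
\]
\end{lemma}

\begin{proof}
The sum has $\nu_n+\pi_n$ terms. Together, the corresponding graphs have $\nu_{n+2}$ edges. Since $E^-(q)=E^+(\til q)$, they have $\C(n+1)=2\nu_{n+1}+\pi_{n+1}$ vertices. Now compare with \eqref{eq:beta}.
\end{proof}

If no $G(q)$ has a cycle, the sequence $\beta_n(\bu)$ is non-increasing, hence identically zero. We thus recover a result of \cite[Section~7]{LPS}.

\begin{corollary}\label{co:cycle}
If $\L(\bu)$ is closed under reversal and $D(\bu)>0$, then $G(q)$ contains a cycle for some $q\in\L(\bu)$.
\end{corollary}

The next lemma is the key step. It allows $Q$ to be empty.

\begin{lemma}\label{le:arms}
Let $\L(\bu)$ be closed under reversal, let $Z$ be a cycle in $G(Q)$, and let $m$ be odd. For each letter $a$, let $p_a$ be a word of length $m$ beginning with $a$. Suppose that a finite word $z$ contains $\til{p_a}\,Q\,p_b$ for every pair $(a,b)$ representing an edge of $Z$. Then $\beta_{|Q|+m}(z)\ge1$.
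\end{lemma}

\begin{proof}
Write $m=2r+1$ and $n=|Q|+m$, and suppose that $H_n(z)$ is a tree. Fix a pair $(a_0,b_0)$ representing an edge of $Z$. The word $v_0=a_0Qb_0$ is not a palindrome. For any word $t$, let $F(t)$ be the number of occurrences of $v_0$ in $t$ minus the number of occurrences of $\til{v_0}$. Then $F(\til t)=-F(t)$.

For a word $e$ of length $n+1$, let $e^\circ$ be the word of length $|Q|+2$ obtained by deleting $r$ letters at each end. The weight $F(e^\circ)$ changes sign when $e$ is reversed, and it vanishes when $e$ is a palindrome. It is thus an antisymmetric weight on the oriented edges of the tree $H_n(z)$. Hence there is a function $g$ on the vertices such that
\[
F(e^\circ)=g([\text{suffix of $e$ of length $n$}])-g([\text{prefix of $e$ of length $n$}])
\]
for every factor $e$ of $z$ of length $n+1$.

Let $(a,b)$ represent an edge of $Z$, and let $s_a$, $s_b$ be the prefixes of $p_a$, $p_b$ of length $r+1$. Sum the last identity over the $m$ successive factors $e$ of length $n+1$ of $\til{p_a}Qp_b$. The words $e^\circ$ are the successive factors of length $|Q|+2$ of $\til{s_a}Qs_b$. The first $r$ of them lie in $\til{s_a}Q$, the next one is $aQb$, and the last $r$ lie in $Qs_b$. Therefore
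\[
F(\til{s_a}Q)+F(aQb)+F(Qs_b)=g([Qp_b])-g([\til{p_a}Q]).
\]
In other words, $F(aQb)=h^+(b)-h^-(a)$, where
\[
h^+(b)=g([Qp_b])-F(Qs_b),\qquad h^-(a)=g([\til{p_a}Q])+F(\til{s_a}Q).
\]

If $Q$ is not a palindrome, then $Z$ is a cycle in a bipartite graph, and the alternating sum of the numbers $h^+(b)-h^-(a)$ along $Z$ is zero. If $Q$ is a palindrome, then $h^-=h^+$, and the sum of these numbers along $Z$, oriented cyclically, is zero. But in both cases $F(aQb)=\pm1$ on the edge represented by $(a_0,b_0)$, and $F(aQb)=0$ on all other edges of $Z$. This is a contradiction.
\end{proof}

\section{Proof of the conjecture for morphisms marked on one side}\label{se:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The statement concerns only the language $\L$ of the morphism $\varphi$, and $D(\til z)=D(z)$ for every finite word $z$. Passing to the mirror morphism if necessary, then to a conjugate and to a power, we may assume that $\Fst(\varphi)={\rm Id}$.

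If $\L$ is not closed under reversal, it contains only finitely many palindromes. Then $|z|-D(z)$ is bounded on $\L$, and the second alternative holds. Assume from now on that $\L$ is closed under reversal.

Suppose that $X$ is finite. Then long factors have a unique right extension. As $ab\in\L$ implies $\varphi^k(a)b\in\L$ for all $k$, every letter has a unique right extension. Since $ab\in\L$ also implies $ba\in\L$, the language is that of $(ab)^\omega$, and the defect is zero.

It remains to treat the case where $X$ is infinite and $D(\bu)>0$. Replace $\varphi$ by the power given by Proposition~\ref{pr:structure}. We construct words $Q_k\in\L$ and cycles $Z_k$ in $G(Q_k)$ such that
\begin{equation}\label{eq:arms}
\til{\varphi^k(a)}\;Q_k\;\varphi^k(b)\in\L\quad\text{whenever $(a,b)$ represents an edge of $Z_k$.}
\end{equation}
Corollary~\ref{co:cycle} provides $Q_0$ and $Z_0$. Given $Q_k$ and $Z_k$, we distinguish two cases.

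\begin{enumerate}
\item Suppose that $Q_k\ne\varepsilon$, and put $Q_{k+1}=\Phi(Q_k)$. By (II), the pairs representing the edges of $Z_k$ satisfy \eqref{eq:arms} for $k+1$. In particular they belong to $E(Q_{k+1})$. By (III), $Q_{k+1}$ is a palindrome if and only if $Q_k$ is. So the same pairs define a cycle $Z_{k+1}$ in $G(Q_{k+1})$.

\item Suppose that $Q_k=\varepsilon$. By (II),
\[
\til{\varphi^{k+1}(a)}\;w_b\;\varphi^{k+1}(b)\in\L\quad\text{whenever $\{a,b\}$ is an edge of $Z_k$.}
\]
Any two letters occur in a common factor, so by (I) there is a word $w$ such that every $w_a$ equals $w$ or $\til w$. Put $Q_{k+1}=w$.

If $w$ is a palindrome, then $Z_k$ is itself a cycle in $G(w)$ with the required property. Otherwise, (I) shows that letters $a$ with $w_a=\til w$ and letters $b$ with $w_b=w$ alternate along $Z_k$. Write each edge of $Z_k$ as a pair $(a,b)$ in this order. These pairs form a cycle $Z_{k+1}$ in the bipartite graph $G(w)$, and \eqref{eq:arms} holds for $k+1$.
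\end{enumerate}

In both cases $Q_{k+1}$ consists of a word of length $j$ followed by $\varphi(Q_k)$. By (F1),
\[
|Q_k|\le C\lambda^k|Q_0|+jC(1+\lambda+\dots+\lambda^{k-1}).
\]
So the words in \eqref{eq:arms} have length at most $C_1\lambda^k$, with $C_1$ independent of $k$.

Let $z\in\L$ with $|z|\ge KC_1$, and let $k$ be the largest integer with $KC_1\lambda^k\le|z|$. By (F2), $z$ contains all the words in \eqref{eq:arms}. For each odd $m\le\min_a|\varphi^k(a)|$, apply Lemma~\ref{le:arms} with $p_a$ the prefix of $\varphi^k(a)$ of length $m$. This gives $\beta_{|Q_k|+m}(z)\ge1$. By Lemma~\ref{le:sum},
\[
D(z)\ \ge\ \frac12\min_a|\varphi^k(a)|\ \ge\ \frac{\lambda^k}{2C}\ \ge\ \frac{|z|}{2CC_1K\lambda}.\qedhere
\]
\end{proof}

\section{Injective counterexamples}\label{se:counter}

Both morphisms of Theorem~\ref{th:counter} have the form $\varphi=\tau\circ\theta$. If $\bu$ is the fixed point and $\bv=\theta(\bu)$, then $\bu=\tau(\bv)$ and $\bv=\theta\tau(\bv)$. We show that no extension graph of $\bv$ has a cycle, and that $\tau$ creates one cycle, which is counted at a single length.

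\subsection{Bispecial factors of a morphic image}

Let $M$ be a nonempty palindrome. Let $t_e$, for $e$ in an alphabet $\B$, be distinct palindromes such that $M$ occurs exactly twice in each word $Mt_eM$. We say that the morphism $\sigma:e\mapsto Mt_e$ has \emph{marker} $M$. Such morphisms belong to the class $P_{\rm ret}$ of \cite{BPS11}. The reversal of $\sigma(z)M$ is $\sigma(\til z)M$. The following lemma is an instance of the standard desubstitution of bispecial factors, see \cite{Kl}.

\begin{lemma}\label{le:transfer}
Let $\sigma$ have marker $M$, and let $\L(\bv)\subset\B^*$ be closed under reversal. Then $\L(\sigma(\bv))$ is closed under reversal. Every bispecial factor $q$ of $\sigma(\bv)$ that contains $M$ has the form
\[
q=\til s\,\sigma(z)\,M\,s',\qquad z\in\L(\bv),
\]
where each of $s$, $s'$ is the longest common prefix of two distinct words $t_eM$. If $z$ has at most two left and at most two right extensions in $\bv$, then $G(q)$ is isomorphic to $G(z)$.
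\end{lemma}

\begin{proof}
The first assertion follows from the formula for the reversal of $\sigma(z)M$. In $\sigma(\bv)$, the word $M$ occurs only at the beginnings of the images of letters. So the part of $q$ from the first to the last occurrence of $M$ is $\sigma(z)M$ for a unique $z$, and this defines $s$ and $s'$. The two-sided extensions of $q$ arise exactly from the factors $ezf$ of $\bv$ for which $s$ is a proper prefix of $t_eM$ and $s'$ is a proper prefix of $t_fM$.

As $q$ is right special, there are distinct $f,f'\in E^+(z)$ such that $s'$ is the longest common prefix of $t_fM$ and $t_{f'}M$. If $E^+(z)=\{f,f'\}$, then reading the letter after $s'$ gives a bijection $E^+(z)\to E^+(q)$. The same holds on the left, and the two bijections carry $E(z)$ onto $E(q)$.

If $z$ is a palindrome, then $E^-(z)=E^+(z)$. Hence $s=s'$, the word $q$ is a palindrome, and the two bijections coincide. Conversely, if $q$ is a palindrome, then so are $\sigma(z)M$ and $z$. The two graphs are therefore isomorphic.
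\end{proof}

We shall also use two simple observations.
\begin{enumerate}[(O1)]
\item If $q$ has at most two extensions on each side, then $G(q)$ has a cycle only when $q$ is not a palindrome and $\#E(q)=4$.
\item Suppose that a word $v$ occurs only inside occurrences of a word $V$, always at the same position. Then every bispecial factor containing $v$ contains $V$.
\end{enumerate}

\subsection{An automorphism of the free group}

\begin{proof}[Proof of Theorem~\ref{th:counter}\,{\rm(i)}]
Let $\varphi$ be the morphism and let $\bu$ be its fixed point, which begins with $b$. In the free group we have $a=\varphi(c)^{-1}\varphi(a)$ and $b=\varphi(c)a^{-1}$, and $c$ occurs exactly once in $\varphi(b)$. So $\varphi$ is onto, and hence is an automorphism.

The incidence matrix
\[
\begin{pmatrix}2&10&1\\1&7&1\\0&1&0\end{pmatrix}
\]
is primitive, and its characteristic polynomial $x^3-9x^2+3x+1$ is irreducible over $\mathbb Q$. The letter frequencies of $\bu$ form its Perron eigenvector, so they are linearly independent over $\mathbb Q$. Therefore $\bu$ is aperiodic. It is not a morphic image of a binary word, since the frequency vector of such an image lies in a plane spanned by two integer vectors.

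Put $M=10301$. Then $\varphi=\tau\theta$, where
\[
\theta:\ a\mapsto2,\ \ b\mapsto2M2,\ \ c\mapsto1,\qquad\quad
\tau:\ 0\mapsto b,\ \ 1\mapsto ba,\ \ 2\mapsto baa,\ \ 3\mapsto baacaa.
\]
Let $\bv=\theta(\bu)$. For each letter $e$ we have $\theta\tau(e)\,2=2\,\xi(e)$, where
\[
\xi:\ 0\mapsto M22,\quad 1\mapsto M222,\quad 2\mapsto M2222,\quad 3\mapsto M2221222 .
\]
Thus $\bv=2\,\xi(\bv)$. The word $\bv$ is uniformly recurrent, so $\L(\bv)=\L(\xi(\bv))$. The morphism $\xi$ has marker $M$. If $z\in\L(\bv)$ is a palindrome, then $\xi(z)M$ is a longer palindrome in $\L(\bv)$. Hence $\L(\bv)$ is closed under reversal.

\medskip\noindent\emph{Step 1: no extension graph of $\bv$ has a cycle.}
The factors of $\bv$ of length two are
\begin{equation}\label{eq:pairs}
01,\quad 10,\quad 03,\quad 30,\quad 12,\quad 21,\quad 22.
\end{equation}
So $G(\varepsilon)$ is a path, and every nonempty factor has at most two extensions on each side. Suppose that $q$ is a shortest factor whose graph has a cycle. By (O1), $q$ is not a palindrome and $\#E(q)=4$.

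Assume that $q$ contains $M$. By Lemma~\ref{le:transfer} and minimality, $q=\til sMs'$ with $s,s'\in\{22,222,2221\}$. We have $s\neq s'$, and after reversing $q$ we may assume that $|s|<|s'|$. By \eqref{eq:pairs} and $\#E(q)=4$, both $1q2$ and $2q2$ are factors.
\begin{itemize}
\item If $s'=222$, then $1q2=122M2222$ must come from the factor $02$ of $\bv$.
\item If $s'=2221$, then $2q2$ ends with $222M22212$, and must come from a factor $e3$ with $e\ne0$.
\end{itemize}
Both conclusions contradict \eqref{eq:pairs}.

So $q$ does not contain $M$. By (O2) it contains none of $3$, $10$, $01$. Since $q\neq0$, it follows that $q\in\{1,2\}^*$. The word $212$ occurs only at the centre of $01222122210$. Hence a factor over $\{1,2\}$ that contains $212$ has a unique extension on each side. In particular $q$ does not contain $212$, and $1$ can occur only at the ends of $q$. Up to reversal, $q=2^i1$ with $i\ge1$. But then $q2$ contains $212$ and has only one left extension, which contradicts $\#E(q)=4$.

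\medskip\noindent\emph{Step 2: the defect of $\bu=\tau(\bv)$.}
The morphism $\tau$ has marker $b$. By Lemma~\ref{le:transfer} and Step~1, the graph of a bispecial factor with at least two letters $b$ has no cycle. A bispecial factor with exactly one $b$ is $a^iba^{i'}$ with $i,i'\le2$. The letter $c$ occurs only inside $baacaab$, so by (O2) a bispecial factor without $b$ is $\varepsilon$, $a$ or $aa$.

The extensions of these words are read off the words $\tau(ef)b$, with $ef$ in \eqref{eq:pairs}. Up to reversal, they are as follows.
\[
\begin{array}{l|l|l}
q&E(q)&G(q)\\\hline
\varepsilon&(a,a),(a,b),(b,a),(b,b),(a,c),(c,a)&\text{tree}\\
a&(a,b),(b,a),(b,b),(a,c),(c,a)&\text{tree}\\
aa&(b,b),(b,c),(c,b)&\text{tree}\\
b&(a,a),(a,b),(b,a)&\text{tree}\\
ba&(a,a),(a,b),(b,a),(b,b)&\text{$4$-cycle, }\chi=1\\
baa&(a,b),(b,c)&\text{two disjoint edges, }\chi=-1\\
aba&(a,a),(a,b),(b,a)&\text{tree}\\
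abaa&(a,b),(b,b)&\text{tree}\\
aabaa&(b,b)&\text{tree}
\end{array}
\]
Lemma~\ref{le:increment} gives $\beta_1=\beta_2=0$, $\beta_3\le1$, $\beta_4\le\beta_3-1$, and $\beta_{n+1}\le\beta_n$ for $n\ge4$. As all $\beta_n$ are non-negative, $\beta_3=1$ and the others vanish. By Lemma~\ref{le:sum}, $D(\bu)=1$.
\end{proof}

\subsection{An injective uniform morphism}

The palindrome $P=bcacb$ is borrowed from the Bucci--Vaslet morphism.

\begin{proof}[Proof of Theorem~\ref{th:counter}\,{\rm(ii)}]
The three images are distinct words of length $18$, and each contains all letters. So the morphism $\varphi$ is injective and primitive. Let $\bu$ be its fixed point. We have $\varphi=\tau\theta$, where
\[
\theta:\ a\mapsto000,\ \ b\mapsto010,\ \ c\mapsto101,\qquad\quad \tau:\ 0\mapsto Pa,\ \ 1\mapsto Pb.
\]
Put $\bv=\theta(\bu)$ and
\[
M=0\,\theta(P)\,0=00101010001010100,\qquad \xi:\ 0\mapsto M0,\ \ 1\mapsto M1.
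\]
Then $0\,\theta\tau(e)=\xi(e)\,0$ for each letter $e$, so $0\bv=\xi(\bv)$. By recurrence, $\L(\bv)=\L(\xi(\bv))$. The word $10001$ occurs in $M0M$ and $M1M$ only at the centres of the two copies of $M$, so $\xi$ has marker $M$. The morphism $\tau$ has marker $P$. As before, $\L(\bv)$ is closed under reversal.

If $z$ is right special in $\bv$, then $\xi(z)M$ is right special in $\bv$, and $\tau(z)P$ is right special in $\bu$. Starting from $z=\varepsilon$, we obtain arbitrarily long right special factors of $\bu$. So $\bu$ is aperiodic.

\medskip\noindent\emph{Step 1: no extension graph of $\bv$ has a cycle.}
Let $q$ be a shortest factor whose graph has a cycle. By (O1), $q$ is not a palindrome and $0q0$, $0q1$, $1q0$, $1q1$ are all factors. As $\bv$ is binary, Lemma~\ref{le:transfer} and minimality show that $q$ does not contain $M$. By (O2) it does not contain $10001$.

Let $\bf r$ be the sequence of the lengths of the runs of zeros between consecutive letters $1$ of $\bv$. It is a concatenation of the blocks
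\[
1\,1\,3\,1\,1\,5\qquad\text{and}\qquad 1\,1\,3\,1\,1\,2\,2.
\]
Since $q$ is not a palindrome, it contains the letter $1$. Suppose that $q$ begins with $0^i1$ and ends with $10^k$, and let $\rho$ be the sequence of the lengths of its inner runs of zeros. The four extensions of $q$ show that $\bf r$ contains factors
\[
i\,\rho\,k,\qquad i\,\rho\,k',\qquad i'\rho\,k,\qquad i''\rho\,k''\qquad\text{with } i',i''>i\ \text{ and }\ k',k''>k.
\]
So $\rho$ is bispecial in $\bf r$, and it does not contain $3$. Each of $5$, $12$, $21$, $22$ occurs only at one position inside $3115113$ or $31122113$. By (O2), $\rho\in\{\varepsilon,1,2,11\}$.

These words are palindromes, so $i\ne k$. After reversing $q$, we may assume that $1\le i<k$. Then $i''\ge2$ and $k''\ge3$. For $\rho\in\{\varepsilon,1,2\}$ there is no such factor $i''\rho k''$. For $\rho=11$ the two-sided extensions are $(2,3)$, $(3,2)$, $(3,5)$ and $(5,3)$. The inequalities $i<k<k'$ then force $(i,k')=(2,5)$, which is not in this list. This is a contradiction.

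\medskip\noindent\emph{Step 2: the defect of $\bu=\tau(\bv)$.}
By Lemma~\ref{le:transfer} and Step~1, the graph of a bispecial factor containing $P$ has no cycle. By (O2), a bispecial factor not containing $P$ contains none of $bc$, $ca$, $ac$, $cb$. It is therefore $c$ or a factor of $bab$ or $bbb$. Inspecting $PaP$ and $PbP$ leaves only $\varepsilon$, $a$, $b$, $c$ and $bb$.

The graph $G(\varepsilon)$ is a triangle, so $\chi(\varepsilon)=1$. We have $E(a)=\{(b,b),(c,c)\}$, so $\chi(a)=-1$. The graph $G(b)$ has the edges $\{a,c\}$ and $\{b,c\}$, while $G(c)$ and $G(bb)$ are single edges. By Lemma~\ref{le:increment}, $\beta_1=1$ and $\beta_n=0$ for $n\ge2$. Hence $D(\bu)=1$.
\end{proof}

\section{Comments}\label{se:comments}

\begin{itemize}
\item A primitive binary morphism with an aperiodic fixed point is marked \cite{LP}. So Theorem~\ref{th:main} also strengthens the binary theorem of \cite{LPS}: on two letters, an aperiodic fixed point of a primitive morphism has either defect zero or linearly growing defect.

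\item It is conjectured in \cite{PS} that the language of a primitive morphism contains infinitely many palindromes as soon as it is closed under reversal. For marked morphisms this was proved in \cite{LP}. Proposition~\ref{pr:structure} extends it to morphisms marked on one side. Indeed, the words $\Phi^k(a)$ are arbitrarily long palindromes of the language, and the periodic case was described in Section~\ref{se:proof}.

\item Both morphisms of Theorem~\ref{th:counter} have the form $a\mapsto pp_a$ with $p$ and $p_a$ palindromes, that is, they lie in the class $P$ of Hof, Knill and Simon \cite{HKS}. Adding this symmetry to injectivity therefore does not save the conjecture. In both examples, the cycle in an extension graph is cancelled by a disconnected graph at the next length. Lemma~\ref{le:arms} shows how distinct first letters prevent such a cancellation. We do not have a characterization of all primitive morphisms whose fixed points have finite positive defect.
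\end{itemize}

\end{document}
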